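\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bmu}{\bm{\mu}}

\title{The M\"obius function and extensions of generic rotations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ku\l{}aga-Przymus and Lema\'nczyk proved that, for $f\in C^{1+\delta}(\T)$ and $c\in\Z$, the skew product $(x,y)\mapsto(x+\alpha,y+cx+f(x))$ on $\T^2$ is M\"obius disjoint for a generic $\alpha$. We give a short proof, whose main step is an estimate of a single Fourier coefficient. It needs only the absolute continuity of $f$ and gives an explicit residual set of $\alpha$.
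\end{abstract}

\tableofcontents

\section{Introduction}

The M\"obius function $\bmu$ takes the value $(-1)^k$ at a product of $k\geq0$ distinct primes and vanishes at all other positive integers. A homeomorphism $T$ of a compact metric space $X$ is called \emph{M\"obius disjoint} if
\begin{equation}\label{eq:disj}
\sum_{n\leq N}g(T^nz)\bmu(n)={\rm o}(N)\quad\text{for all }g\in C(X),\ z\in X.
\end{equation}

\begin{conjecture}[Sarnak \cite{Sa}]
Zero topological entropy implies M\"obius disjointness.
\end{conjecture}

We use two standard results on $\bmu$. The first settles the conjecture for rotations of tori, and the second is the criterion of K\'atai and Bourgain--Sarnak--Ziegler. Throughout, $e(t)=e^{2\pi it}$ and $\T=\R/\Z$.

\begin{theorem}[\cite{Da}]\label{th:dav}
For every $\theta\in\R$ we have $\sum_{n\leq N}e(n\theta)\bmu(n)={\rm o}(N)$.
\end{theorem}

\begin{theorem}[\cite{Ka,BSZ}]\label{th:kbsz}
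If $F\colon\N\to\C$ is bounded and $\sum_{n\leq N}F(rn)\overline{F(sn)}={\rm o}(N)$ for all primes $r>s$, then $\sum_{n\leq N}F(n)\bmu(n)={\rm o}(N)$.
\end{theorem}

Our subject is the family of Anzai skew products
\[
T_{c,f}\colon\T^2\to\T^2,\qquad T_{c,f}(x,y)=(x+\alpha,\ y+cx+f(x)),
\]
where $\alpha\in\R$, $c\in\Z$ and $f\colon\T\to\R$ is continuous. Liu and Sarnak \cite{LS} proved their M\"obius disjointness for analytic $f$ subject to a lower bound on the Fourier coefficients. Ku\l{}aga-Przymus and Lema\'nczyk then treated finite smoothness.

\begin{theorem}[\cite{KL}]\label{th:KL}
If $f\in C^{1+\delta}(\T)$ for some $\delta>0$ and $c\in\Z$, then $T_{c,f}$ is M\"obius disjoint for all $\alpha$ in a residual set.
\end{theorem}

Disjointness for \emph{every} $\alpha$ was later obtained by Wang \cite{Wa} for analytic $f$, by Huang, Wang and Ye \cite{HWY} for $f\in C^\infty$, by Kanigowski, Lema\'nczyk and Radziwi\l\l{} \cite{KLR} for $f\in C^{2+\delta}$ of zero mean, and by de Faveri \cite{dF} for $f\in C^{1+\delta}$. See \cite{CWZ} for recent results on H\"older cocycles under a deviation condition. De Faveri's theorem is stronger than Theorem~\ref{th:KL}, but it rests on the version for arithmetic progressions, proved in \cite{KLR}, of the Matom\"aki--Radziwi\l\l{} theorem \cite{MR}.

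The purpose of this note is to derive Theorem~\ref{th:KL} directly from Theorems~\ref{th:dav} and~\ref{th:kbsz}. The argument gives slightly more.

\begin{theorem}\label{th:main}
Let $f\colon\T\to\R$ be absolutely continuous. There is a dense $G_\delta$ set $\mathcal A_f\subset\R$ such that $T_{c,f}$ is M\"obius disjoint for all $\alpha\in\mathcal A_f$ and all $c\in\Z$. If $c\neq0$, then $T_{c,f}$ is M\"obius disjoint for every irrational $\alpha$.
\end{theorem}

Let us describe the proof and its sources. As in Wang \cite[Section 2]{Wa}, who builds on \cite{KL} and on Furstenberg \cite{Fu}, a failure of disjointness forces one circle-valued cocycle, built from two primes $r>s$, to be a coboundary. For $c\neq0$ this is excluded by the classical degree argument of \cite{Fu,GLL}, applied in this setting in \cite{KL,Wa}.

The difficulty lies in the case $c=0$. There the cocycle is a difference of two functions, coming from $r$ and from $s$, and they might cancel. In \cite[Theorem 2.5.2]{KL} their Fourier series are compared, with a case analysis according to whether $r$ and $s$ divide the denominators of $\alpha$, and then a criterion of Katok \cite{Kat} is invoked. Our simplification is to replace $\alpha$ by a nearby fraction $p/q$ \emph{before} comparing the two functions. Their frequencies then lie in $rq\Z$ and $sq\Z$ respectively. Since $0<sq<rq$, nothing can cancel at the frequency $sq$, and a second order Taylor estimate at this frequency finishes the proof. Two ingredients of this step are borrowed: iterating about $1/|\widehat f(q)|$ times is the idea behind Katok's criterion (see also \cite{FW}), and our choice of $q$ is a variant of \cite[Lemma 4]{KwLR} and \cite[Lemma 2.5.4]{KL}.

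The Appendix contains proofs of the two known lemmas that we need.

\section{Results}

\subsection{General remarks}

Functions on $\T$ are regarded as $1$-periodic functions on $\R$. Integrals and norms refer to Lebesgue measure on $[0,1]$, and $\widehat g(k)=\int g(t)e(-kt)\,dt$. From now on $f$ is absolutely continuous and $\alpha$ is irrational. For $g\colon\R\to\R$ and $n\geq1$ we write
\[
g^{(n)}(t)=g(t)+g(t+\alpha)+\dots+g(t+(n-1)\alpha).
\]
With $\varphi(t)=ct+f(t)$, we have $T_{c,f}^n(x,y)=(x+n\alpha,\ y+\varphi^{(n)}(x))$.

\begin{lemma}\label{lm:red}
Suppose that $T_{c,f}$ is not M\"obius disjoint. Then there are $x\in\R$, integers $a$ and $b\neq0$, and primes $r>s$ such that the function
\[
\psi(t)=a(r-s)\alpha+b\varphi^{(r)}(x+rt)-b\varphi^{(s)}(x+st)
\]
satisfies
\begin{equation}\label{eq:rigid}
\|e(\psi^{(n)})-1\|_1\to0\quad\text{whenever }n\alpha\to0\text{ in }\T.
\end{equation}
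\end{lemma}

\begin{proof}
Characters are linearly dense in $C(\T^2)$, so \eqref{eq:disj} fails for a character at some point $(x,y)$. That is, for some $a,b\in\Z$, the sequence
\[
F(n)=e\big(a(x+n\alpha)+b(y+\varphi^{(n)}(x))\big)
\]
does not satisfy $\sum_{n\le N}F(n)\bmu(n)={\rm o}(N)$. By Theorem~\ref{th:dav}, $b\neq0$. By Theorem~\ref{th:kbsz}, there are primes $r>s$ for which $\sum_{n\le N}F(rn)\overline{F(sn)}$ is not ${\rm o}(N)$. For the corresponding $\psi$ we have
\begin{equation}\label{eq:psin}
\psi^{(n)}(t)=a(r-s)n\alpha+b\varphi^{(rn)}(x+rt)-b\varphi^{(sn)}(x+st),
\end{equation}
so $F(rn)\overline{F(sn)}=e(\psi^{(n)}(0))$. Moreover,
\begin{equation}\label{eq:deg}
\psi(t+1)-\psi(t)=bc(r^2-s^2)\in\Z,
\end{equation}
so $e(\psi)$ is continuous on $\T$. Now \eqref{eq:rigid} follows from Lemma~\ref{lm:cob}.
\end{proof}

It remains to contradict \eqref{eq:rigid}.

\subsection{Case $c\neq0$}

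\begin{proposition}\label{pr:deg}
If $c\neq0$, then $T_{c,f}$ is M\"obius disjoint for every irrational $\alpha$.
\end{proposition}

\begin{proof}
Suppose not, and take $\psi$ from Lemma~\ref{lm:red}. By \eqref{eq:deg}, $\psi'$ is an integrable function on $\T$ with mean $d=bc(r^2-s^2)\neq0$. The function $e(\psi^{(n)})$ is periodic and absolutely continuous, so its derivative has zero integral: $\int(\psi')^{(n)}e(\psi^{(n)})=0$. Hence
\[
\Big|d\int e(\psi^{(n)})\Big|=\Big|\int\Big(d-\frac1n(\psi')^{(n)}\Big)e(\psi^{(n)})\Big|\leq\Big\|d-\frac1n(\psi')^{(n)}\Big\|_1 .
\]
The right-hand side tends to $0$ as $n\to\infty$, by the mean ergodic theorem. This contradicts \eqref{eq:rigid}.
\end{proof}

\subsection{Generic case}

In this subsection $f$ is not a trigonometric polynomial. Put $\vep_q=|\widehat f(q)|=|\widehat f(-q)|$ for $q\in\N$, and let
\[
Q=\{q\in\N\colon \vep_q>0\text{ and }q\vep_q\geq m\vep_m\text{ for all }m\geq q\}.
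\]
The Riemann--Lebesgue lemma for $f'$ gives $m\vep_m\to0$. Thus every tail of the sequence $(m\vep_m)$ attains a positive maximum, and a point where it does so belongs to $Q$. Therefore $Q$ is infinite.

Let $\mathcal A_f$ be the set of irrational $\alpha$ such that, for infinitely many $q\in Q$,
\begin{equation}\label{eq:approx}
\Big|\alpha-\frac pq\Big|<\vep_q^3\quad\text{for some $p$ coprime to $q$.}
\end{equation}
By Lemma~\ref{lm:res}, $\mathcal A_f$ is a dense $G_\delta$ set. The next lemma compares the ergodic sums of $f$ with multiples of
\[
g_q(t)=\frac1q\sum_{j=0}^{q-1}f\Big(t+\frac jq\Big)-\widehat f(0)=\sum_{k\neq0}\widehat f(kq)e(kqt),
\]
where the series converges in $L^2$.

\begin{lemma}\label{lm:approx}
Let $q\in Q$ satisfy \eqref{eq:approx}. Then
\begin{enumerate}[(i)]
\item $\|g_q\|_2\leq2\vep_q$;
\item $\|f^{(m)}-m\widehat f(0)-mg_q\|_1\leq m^2\vep_q^3\|f'\|_1$ for every positive multiple $m$ of $q$.
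\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $q\in Q$, we have $|\widehat f(kq)|\leq\vep_q/|k|$ for $k\neq0$. Use Parseval's formula and $\sum_{k\neq0}k^{-2}<4$.

(ii) Since $p$ is coprime to $q$, we have $\sum_{j=0}^{m-1}f(t+jp/q)=m\widehat f(0)+mg_q(t)$. Compare this sum with $f^{(m)}$ term by term, using $\|f(\cdot+u)-f\|_1\leq|u|\,\|f'\|_1$ and $|j\alpha-jp/q|\leq m\vep_q^3$.
\end{proof}

\begin{proposition}\label{pr:gen}
If $\alpha\in\mathcal A_f$, then $T_{0,f}$ is M\"obius disjoint.
\end{proposition}

\begin{proof}
Suppose not, and take $x,a,b,r,s$ and $\psi$ from Lemma~\ref{lm:red}; now $\varphi=f$. Let $q\to\infty$ through those elements of $Q$ that satisfy \eqref{eq:approx}. Consider the real function
\[
G_q(t)=b\,r\,g_q(x+rt)-b\,s\,g_q(x+st).
\]
The frequencies of its first term are multiples of $rq$, and $0<sq<rq$. So only the second term contributes at the frequency $sq$, and $\widehat{G_q}(sq)=-bs\widehat f(q)e(qx)$. Together with Lemma~\ref{lm:approx}(i), this gives
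\begin{equation}\label{eq:G}
|\widehat{G_q}(sq)|\geq\vep_q,\qquad\|G_q\|_2\leq C\vep_q,\qquad\text{where }C=2|b|(r+s).
\end{equation}

Put $\tau=1/(2\pi C^2)$, and let $n=n(q)$ be the largest multiple of $q$ with $n\vep_q\leq\tau$. Since $q\vep_q\to0$, we have $n\vep_q\to\tau$. From \eqref{eq:G} and the inequality $|e(u)-1-2\pi iu|\leq2\pi^2u^2$, $u\in\R$, we obtain
\begin{equation}\label{eq:coef}
\Big|\int e(nG_q(t))e(-sqt)\,dt\Big|\geq2\pi n\vep_q-2\pi^2C^2(n\vep_q)^2\longrightarrow\pi\tau .
\end{equation}

Next, apply Lemma~\ref{lm:approx}(ii) with $m=rn$ and $m=sn$ in \eqref{eq:psin}. The maps $t\mapsto x+rt$ and $t\mapsto x+st$ preserve Lebesgue measure on $\T$, so for a real constant $\theta_q$ we have
\[
\|\psi^{(n)}-\theta_q-nG_q\|_1\leq|b|(r^2+s^2)\,n^2\vep_q^3\,\|f'\|_1={\rm O}(\vep_q).
\]
Hence $\|e(\psi^{(n)})-e(\theta_q)e(nG_q)\|_1\to0$, and \eqref{eq:coef} yields
\[
\|e(\psi^{(n)})-1\|_1\geq\Big|\int e(\psi^{(n)}(t))e(-sqt)\,dt\Big|\geq\pi\tau-{\rm o}(1).
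\]
On the other hand, $np/q$ is an integer and $|n\alpha-np/q|\leq n\vep_q^3\to0$. So $n\alpha\to0$ in $\T$, and we have contradicted \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{pr:deg} covers $c\neq0$. If $c=0$ and $f$ is not a trigonometric polynomial, use Proposition~\ref{pr:gen}.

Finally, let $c=0$, let $f$ be a trigonometric polynomial, and take $\mathcal A_f=\R\setminus\Q$. For $\alpha\in\mathcal A_f$, the real trigonometric polynomial $u(t)=\sum_{k\neq0}\widehat f(k)e(kt)/(e(k\alpha)-1)$ satisfies $f(t)=\widehat f(0)+u(t+\alpha)-u(t)$. The homeomorphism $(x,y)\mapsto(x,y-u(x))$ therefore conjugates $T_{0,f}$ to the rotation of $\T^2$ by $(\alpha,\widehat f(0))$. This rotation is M\"obius disjoint by Theorem~\ref{th:dav}.
\end{proof}

\section{Appendix}

\subsection{Cocycles over an irrational rotation}

The following lemma is a form of Furstenberg's argument in \cite{Fu}.

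\begin{lemma}\label{lm:cob}
Let $\alpha$ be irrational and let $\psi\colon\R\to\R$ be such that $e(\psi)$ is continuous and $1$-periodic. If $\sum_{n\leq N}e(\psi^{(n)}(0))$ is not ${\rm o}(N)$, then \eqref{eq:rigid} holds.
\end{lemma}

\begin{proof}
By assumption, the complex measures $\nu_N=\frac1N\sum_{n\leq N}e(\psi^{(n)}(0))\,\delta_{n\alpha}$ on $\T$ have a weak-$*$ limit point $\nu\neq0$. Since $(n\alpha)$ is equidistributed, $|\int g\,d\nu|\leq\|g\|_1$ for all $g\in C(\T)$. Thus $\nu$ has a bounded density $w$. Shifting the summation index by one gives
\[
\int g(t+\alpha)e(\psi(t))\,d\nu_N(t)=\int g\,d\nu_N+{\rm O}(1/N)\quad\text{for }g\in C(\T).
\]
In the limit we get $w(t+\alpha)=e(\psi(t))w(t)$ almost everywhere. By ergodicity of the rotation, $|w|$ equals a constant $\kappa>0$ almost everywhere. Iterating the equation for $w$, we find
\[
\kappa\,\|e(\psi^{(n)})-1\|_1=\|w(\cdot+n\alpha)-w\|_1,
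\]
and \eqref{eq:rigid} follows from the continuity of translation in $L^1(\T)$.
\end{proof}

\subsection{Approximation with prescribed denominators}

\begin{lemma}\label{lm:res}
Let $Q\subset\N$ be infinite and let $\eta_q>0$ for $q\in Q$. The irrational $\alpha$ such that $|\alpha-p/q|<\eta_q$ for infinitely many reduced fractions $p/q$ with distinct denominators $q\in Q$ form a dense $G_\delta$ subset of $\R$.
\end{lemma}

\begin{proof}
The set in question is $\bigcap_{M\geq1}U_M\setminus\Q$, where $U_M$ is the union of the intervals $(p/q-\eta_q,\,p/q+\eta_q)$ over reduced fractions $p/q$ with $q\in Q$, $q\geq M$. By Baire's theorem it is enough to show that each $U_M$ is dense.

Let $q$ have $k$ distinct prime factors, so that $k\leq\log_2q$ and $2^k\leq2\sqrt q$. By inclusion--exclusion, the number of reduced fractions with denominator $q$ in an interval of length $L>0$ is at least
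\[
Lq\prod_{\ell\mid q,\ \ell\text{ prime}}\Big(1-\frac1\ell\Big)-2^k\geq\frac{Lq}{k+1}-2\sqrt q .
\]
This is positive for all large $q$, so every interval meets $U_M$.
\end{proof}

\end{document}
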